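\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\MC}{\mathcal{M}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\JC}{\mathcal{J}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\hu}{\overline{h}}
\newcommand{\hl}{\underline{h}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Exact capacity thresholds for zero-delay coding of non-linear dynamical systems}
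\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kawan and Y\"uksel bounded the capacity that a noiseless channel needs for tracking a dynamical system with arbitrarily small error, under three estimation criteria. We determine all three thresholds exactly, for every continuous map of a compact metric space, every initial distribution and every discrete memoryless channel. They are the topological entropy on the support of the initial distribution, the essential supremum of its local entropy, and an in-probability version of the latter. No invariance, invertibility, large deviation or finite memory assumption is needed. For diffeomorphisms with a smooth ergodic measure we also find the best exponential rate at which the error can decay almost surely.
\end{abstract}

\section{Introduction}

This paper determines how much channel capacity is needed to follow the orbit of a deterministic system whose initial state is random. The problem and the three criteria are those of Kawan and Y\"uksel \cite{KY1}. We state the problem in the generality treated here, and then describe what was known.

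\subsection{The Problem}

Let $(X,d)$ be a compact metric space and $f:X\to X$ a continuous map. The state evolves by
\[
 x_{t+1}=f(x_t),\qquad t\geq 0,
\]
and $x_0$ is distributed according to an arbitrary Borel probability measure $\pi_0$.

A coder is connected to an estimator by a discrete memoryless channel with finite input alphabet $\MC$, finite output alphabet $\MC'$ and transition probabilities $W(\cdot|\cdot)$. The input $q_t$ produces the output $q'_t$. A \emph{scheme} consists of Borel maps
\[
 q_t=\delta_t(x_{[0,t]},q'_{[0,t-1]})\in\MC,\qquad \hat x_t=\gamma_t(q'_{[0,t]})\in X .
\]
It is \emph{without feedback} if $\delta_t$ ignores the past outputs. Write $e_t:=d(x_t,\hat x_t)$. For an accuracy $\ep>0$, the objectives are as follows.
\begin{enumerate}
\item[(E1)] Eventual almost sure estimation: for some $T$, $P(e_t\leq\ep)=1$ whenever $t\geq T$.
\item[(E2)] Asymptotic almost sure estimation: $P(\limsup_{t}e_t\leq\ep)=1$.
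\item[(E3)] Asymptotic estimation in expectation: $\limsup_{t}E[e_t^p]\leq\ep$, where $p>0$ is fixed.
\end{enumerate}
We call an objective \emph{achievable} over a channel if for each $\ep>0$ some scheme meets it. The Shannon capacity of the channel is denoted by $C$ and its zero-error capacity by $Z$. For the noiseless channels of \cite{KY1}, $C=Z=\log|\MC|$. We look for the threshold $C_0$ that separates the capacities at which an objective is achievable from those at which it is not.

\subsection{Literature Review}

{\bf The three criteria.} The results of \cite{KY1} concern a homeomorphism $f$, a noiseless channel and an invariant $\pi_0$. Up to rounding of the alphabet size, they are the following.
\begin{itemize}
\item For (E1), $C_0=h_{\tp}(f;\supp\pi_0)$.
\item For (E2), $h_{\pi_0}(f)\leq C_0\leq h_{\tp}(f;\supp\pi_0)$. The lower bound is attained if $\pi_0$ is ergodic and the Shannon-McMillan-Breiman theorem holds with summable deviation probabilities.
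\item For (E3) and ergodic $\pi_0$, $C_0\leq h_{\pi_0}(f)$. The reverse inequality is proved for periodic schemes with finite memory.
\end{itemize}
The one result of \cite{KY1} for non-invariant $\pi_0$ is the bound $C_0\geq h_\nu(f)$ for (E2), where $\nu\ll\pi_0$ is invariant. The authors ask whether the deviation hypothesis, the restriction on the schemes and the invertibility of $f$ can be removed. Their companion paper \cite{KY2} treats systems driven by noise, again with a restriction on the coders for (E3). It also shows that a deterministic system admits (E2) over a noisy channel when $C>h_{\tp}(f)$.

{\bf Networked control.} Matveev and Pogromsky \cite{MP} identified topological entropy as the critical rate for worst-case estimation on a forward invariant compact set. Berger and Jungers \cite{BJ} proved an analogue for linear time-varying systems. For linear systems and noisy channels, the roles of the Shannon, zero-error and anytime capacities are described in \cite{MS1,MS2,Nair,SM}. Exponentially fast estimation in the worst case was studied by Liberzon and Mitra \cite{LM}. Kawan \cite{Kaw} bounded their estimation entropy from below by means of a formula of Thieullen \cite{Thi}, which we use as well.

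{\bf Ergodic theory and source coding.} Local entropy is due to Brin and Katok \cite{BK}. Feng and Huang \cite{FH} related it to packing entropy for measures that need not be invariant. Coding theorems for non-stationary sources, with a separate code for each block length, appear in \cite{HV,KZ}. Our quantity $H_3$ below is a dynamical form of the spectral sup-entropy rate of \cite{HV}. For invariant measures, rate distortion functions are compared with dynamical entropies in \cite{LT,GS,Yang}, and this offers another approach to (E3) in the ergodic case.

{\bf Contributions.} Let $B_n(x,\ep)$ denote the Bowen ball, and put
\begin{align}
 H_1&:=h_{\tp}(f;\supp\pi_0),\nonumber\\
 H_2&:=\esssup_{x\sim\pi_0}\ \lim_{\ep\downarrow0}\limsup_{n\to\infty}-\frac1n\log\pi_0(B_n(x,\ep)),\label{eq_H}\\
 H_3&:=\inf\Bigl\{R\geq0:\ \lim_{n\to\infty}\pi_0\bigl(\{x:\pi_0(B_n(x,\ep))\geq2^{-nR}\}\bigr)=1\ \text{ for all }\ep>0\Bigr\}.\nonumber
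\end{align}
These numbers lie in $[0,\infty]$. Our main result is that, for all $f$, $\pi_0$ and $W$, with or without feedback,
\begin{center}
\begin{tabular}{llll}
(E1) & is achievable if $Z>H_1$ & and is not if $Z<H_1$ & (Theorem \ref{thm_e1}),\\
(E2) & is achievable if $C>H_2$ & and is not if $C<H_2$ & (Theorems \ref{thm_e2_ub} and \ref{thm_e2_lb}),\\
(E3) & is achievable if $C>H_3$ & and is not if $C<H_3$ & (Theorems \ref{thm_e3_ub} and \ref{thm_e3_lb}).
\end{tabular}
\end{center}
Above each threshold, a single scheme serves all $\ep$. For ergodic $\pi_0$ one has $H_2=H_3=h_{\pi_0}(f)$, so the three assumptions questioned in \cite{KY1} can all be dropped. For (E2), the local entropy even decides for which initial states estimation succeeds. We apply the theorems to absolutely continuous initial distributions near an Axiom A attractor and to the speed of convergence of the error.

The main difficulty is the lack of stationarity. The entropies provide one description of the orbit for each time horizon, and these descriptions are unrelated to one another. Without invariance, one cannot repeat a single block code. Proposition \ref{prop_stream} merges any such sequence of descriptions into one bit stream, at a sublinear cost in length.

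{\bf Organization of the paper.} Section \ref{sec_prelim} fixes notation, and Section \ref{sec_codes} constructs the codes. Sections \ref{sec_e1}--\ref{sec_e3} treat (E1)--(E3) in turn. A discussion follows in Section \ref{sec_disc}, and applications in Section \ref{sec_ex}. Section \ref{sec_app} states the classical theorems that we use and contains one deferred proof.

\section{Notation and entropy notions}\label{sec_prelim}

Logarithms have base $2$. For $\rho>0$, let $N(\rho)$ be the least number of sets of diameter at most $\rho$ that cover $X$. For a finite Borel partition $\PC$, put $\PC^n:=\bigvee_{t<n}f^{-t}\PC$, and let $\PC(x)$ be the cell containing $x$. The metric entropy of an invariant measure $\nu$ is $h_\nu(f)=\sup_\PC h_\nu(f;\PC)$, and $\nu_x$ is the ergodic component of $\nu$ at $x$. Ergodic measures are understood to be invariant.

We need Bowen balls whose radius varies in time. For a sequence $\rr=(r_t)_{t\geq0}$ of positive numbers, let
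\[
 B_n(x,\rr):=\{y\in X: d(f^t(x),f^t(y))\leq r_t\text{ for }0\leq t<n\}.
\]
A number in place of $\rr$ stands for a constant sequence. If $r_{\spn}(n,\rr;K)$ is the least number of such balls covering $K$, then
\[
 h_{\tp}(f;K):=\lim_{\ep\downarrow0}\limsup_{n\to\infty}\frac1n\log r_{\spn}(n,\ep;K).
\]
The set $K$ need not be invariant. We further put
\[
 S_n(R,\rr):=\{x:\pi_0(B_n(x,\rr))\geq2^{-nR}\},\qquad
 \hu(x,\rr):=\limsup_{n\to\infty}-\frac1n\log\pi_0(B_n(x,\rr)).
\]
These sets and functions are Borel by Fubini's theorem. As $\ep\downarrow0$, $\hu(x,\ep)$ increases to the \emph{upper local entropy} $\hu(x)$. Using $\liminf$ instead defines $\hl(x,\ep)$ and $\hl(x)$. Thus $H_2=\esssup\hu$, and $H_3$ is the infimum of all $R\geq0$ such that $\pi_0(S_n(R,\ep))\to1$ for each $\ep$. Essential suprema refer to $\pi_0$. We have
\begin{equation}\label{eq_order}
 \esssup\hl\leq H_3\leq H_2 .
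\end{equation}
Indeed, if $R>H_2$, then for each $\ep$ almost every point lies in $S_n(R,\ep)$ for all large $n$. If $R<\esssup\hl$, then for some $\ep$ the points lying outside $S_n(R,\ep)$ for all large $n$ form a set of positive measure.

The next lemma is standard. Part (b) is often attributed to Barron \cite{Bar}.

\begin{lemma}\label{lem_cover}
Let $\mu$ and $\nu$ be Borel probability measures on $X$.
\begin{enumerate}
\item[(a)] If $\mu(B_n(x,\rr))\geq2^{-nR}$ for all $x$ in a set $A$, then $A$ is covered by at most $2^{nR}$ balls $B_n(y,2\rr)$ with $y\in A$.
\item[(b)] If $\QC_1,\QC_2,\ldots$ are finite Borel partitions, then for $\mu$-almost every $x$ we have $\mu(\QC_n(x))\geq n^{-2}\nu(\QC_n(x))$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For (a), take a maximal family of disjoint balls $B_n(y,\rr)$ with $y\in A$ and double the radii. In (b), the cells of $\QC_n$ that violate the inequality have total $\mu$-measure at most $n^{-2}$, so the Borel-Cantelli lemma applies.
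\end{IEEEproof}

The limits $\ep\downarrow0$ in \eqref{eq_H} can be absorbed into one slowly decreasing sequence of radii.

\begin{lemma}\label{lem_slow}
Each of the following statements holds for a suitable sequence $\rr$ with $r_t\to0$.
\begin{enumerate}
\item[(a)] Given $R>H_1$: $r_{\spn}(n,\rr;\supp\pi_0)\leq2^{nR}$ for all large $n$.
\item[(b)] $\hu(x,\rr)\leq\hu(x)$ for $\pi_0$-almost every $x$.
\item[(c)] Given $R>H_3$: $\pi_0(S_n(R,\rr))\to1$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Given integers $n_1<n_2<\cdots$, put $r_t:=1/k$ for $n_k\leq t<n_{k+1}$ and $r_t:=1$ for $t<n_1$. Then
\[
 B_n(x,\rr)\supset B_n(x,1/k)\qquad\text{for }n_k\leq n<n_{k+1}.
\]
For (a), choose $n_k$ so that $r_{\spn}(n,1/k;\supp\pi_0)\leq2^{nR}$ for $n\geq n_k$. For (c), choose it so that $\pi_0(S_n(R,1/k))\geq1-1/k$ for $n\geq n_k$. For (b), choose it so that the set
\[
 \Bigl\{x:-\tfrac1n\log\pi_0(B_n(x,1/k))\leq\hu(x)+1/k\text{ for all }n\geq n_k\Bigr\}
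\]
has measure at least $1-2^{-k}$. Almost every $x$ belongs to all but finitely many of these sets, which gives (b).
\end{IEEEproof}

For invariant measures, the local entropies are given by the Brin-Katok formula \cite{BK}. We use the following two-measure variant, proved in the appendix.

\begin{lemma}\label{lem_bk}
Let $\nu$ be an invariant probability measure. Then $\hl(x)\geq h_{\nu_x}(f)$ for $\nu$-almost every $x$. If $\pi_0\ll\nu$, then $\hl(x)=\hu(x)=h_{\nu_x}(f)$ for $\pi_0$-almost every $x$.
\end{lemma}

Together with \eqref{eq_order}, this yields
\begin{equation}\label{eq_inv}
 H_2=H_3=\esssup_{x\sim\pi_0}h_{\nu_x}(f)\qquad\text{if }\pi_0\ll\nu\text{ and }\nu\text{ is invariant}.
\end{equation}

Finally, we recall the zero-error capacity \cite{Sha}. An \emph{input strategy} of length $n$ is a word in $\MC^n$ or, if feedback is allowed, a rule that selects each of $n$ inputs from the preceding outputs. Let $M(n)$ be the largest number of strategies such that no output word has positive probability under two of them. The sequence $M(n)$ is supermultiplicative, and $Z:=\lim_n\frac1n\log M(n)$. Feedback may increase $Z$. Every statement about $Z$ below holds in both settings, with the corresponding value of $Z$ and the corresponding class of schemes.

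\section{From coverings to zero-delay codes}\label{sec_codes}

In the following proposition, the coverings for different $n$ need not be related in any way. The proof uses partitions into balls of random radius, a device from metric geometry \cite{CKR}, drawn independently at each time. Its last step is a variant of arithmetic coding. That step is also close to the lexicographic construction of H\"older surjections by Balka and Keleti \cite{BaK}.

\begin{proposition}\label{prop_stream}
Let $r_t\to0$. There are sequences $\ep_t\to0$ and $\sigma_n=o(n)$, depending only on $X$ and $\rr$, with the following property. For any nonempty finite sets $F_1,F_2,\ldots\subset X$ there is a Borel map $b:X\to\{0,1\}^\N$ such that, for every $n$, if
\[
 x,x'\in\bigcup_{y\in F_n}B_n(y,\rr)
\]
and $b(x)$, $b(x')$ have a common prefix of length at least $\log|F_n|+\sigma_n$, then
\[
 d(f^t(x),f^t(x'))\leq\ep_t\qquad\text{for }0\leq t<n.
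\]
If $X$ is a compact Riemannian manifold and $tr_t\to0$, one can take $\ep_t=4(t+1)r_t$.
\end{proposition}

\begin{IEEEproof}
We proceed in four steps.

\emph{Step 1: Scales.} Let $D(s)$ be the largest number of points with mutual distances greater than $s$ that fit into a closed ball of radius $3s$. It is finite by compactness. We choose $s_t\geq r_t$ such that
\[
 s_t\to0\qquad\text{and}\qquad\eta_t:=2D(s_t)^2r_t/s_t\to0 .
\]
To do so, take $t_1<t_2<\cdots$ with $2D(1/k)^2r_t\leq k^{-2}$ for $t\geq t_k$. Put $s_t:=1/k$ for $t_k\leq t<t_{k+1}$, and $s_t:=r_t$ for $t<t_1$. On a compact Riemannian manifold, $D$ is bounded by volume comparison, so if $tr_t\to0$ we can use $s_t:=(t+1)r_t$ instead. Define
\[
 \ep_t:=4s_t,\qquad\Pi_n:=\prod_{t<n}(1+\eta_t),\qquad\sigma_n:=\log\bigl(2n^2(n+1)^2\Pi_n\bigr).
\]
Since $\eta_t\to0$, we have $\sigma_n=o(n)$.

\emph{Step 2: A random partition at time $t$.} Let $z_1,z_2,\ldots$ list a maximal subset of $X$ with mutual distances greater than $s_t$. This set is finite, and every point of $X$ is within $s_t$ of it. For $u\in[s_t,2s_t]$ put
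\[
 \kappa_{t,u}(x):=\min\{i:d(x,z_i)\leq u\}.
\]
The level sets of $\kappa_{t,u}$ are Borel and have diameter at most $\ep_t$.

Fix $y\in X$ and let $I:=\{i:d(y,z_i)\leq3s_t\}$, so that $|I|\leq D(s_t)$. If $d(x,y)\leq r_t$ and $d(x,z_i)\leq u$, then $i\in I$. Hence $\kappa_{t,u}$ takes at most $D(s_t)$ values on the closed $r_t$-ball around $y$. It is constant on this ball if
\[
 |u-d(y,z_i)|>r_t\qquad\text{for all }i\in I .
\]
Let $V_t(y,u):=1$ if this condition holds, and $V_t(y,u):=D(s_t)$ otherwise. For $u$ uniform on $[s_t,2s_t]$, the condition fails with probability at most $2D(s_t)r_t/s_t$. Therefore
\begin{equation}\label{eq_V}
 E[V_t(y,u)]\leq1+\eta_t\qquad\text{for every }y\in X.
\end{equation}

\emph{Step 3: Counting itineraries.} Choose $u_t$ uniformly in $[s_t,2s_t]$, independently for different $t$, and put
\[
 Y_n:=\sum_{y\in F_n}\prod_{t<n}V_t(f^t(y),u_t).
\]
By independence and \eqref{eq_V}, $E[Y_n]\leq\Pi_n|F_n|$. So the sum $\sum_{n\geq1}Y_n/(n(n+1)\Pi_n|F_n|)$ has expectation at most $1$. We fix a realization of $(u_t)$ for which this sum is at most $1$.

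Let $\omega^n(x):=(\kappa_{t,u_t}(f^t(x)))_{t<n}$, and let $G_n$ be the set of words $\omega^n(x)$ with $x\in\bigcup_{y\in F_n}B_n(y,\rr)$. By Step 2,
\begin{equation}\label{eq_G}
 1\leq|G_n|\leq Y_n\leq n(n+1)\Pi_n|F_n|\qquad\text{for all }n.
\end{equation}

\emph{Step 4: One bit stream.} Write $\prec$ for the strict lexicographic order, and define the Borel function
\[
 U(x):=\sum_{k\geq1}\frac{|\{w\in G_k:w\prec\omega^k(x)\}|}{2k(k+1)|G_k|}\in[0,1/2].
\]
Let $b(x)$ be the binary expansion of $U(x)$ that does not end in all ones.

Take $x,x'$ as in the statement, and suppose that $\omega^n(x)\prec\omega^n(x')$. Then $\omega^k(x)\preceq\omega^k(x')$ for every $k$, so no term of $U(x)$ exceeds the corresponding term of $U(x')$. In the $n$-th term, the word $\omega^n(x)\in G_n$ is counted for $x'$ but not for $x$. By \eqref{eq_G},
\[
 U(x')-U(x)\geq\frac1{2n(n+1)|G_n|}\geq\frac{2^{-\sigma_n}}{|F_n|}.
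\]
A common prefix of length $\ell$ forces $|U(x)-U(x')|<2^{-\ell}$, so this contradicts the hypothesis. By symmetry, $\omega^n(x)=\omega^n(x')$, and the diameter bound of Step 2 finishes the proof.
\end{IEEEproof}

The stream must be transmitted so that early channel errors are eventually repaired. Anytime codes \cite{SM} do this. For our purpose a simpler construction suffices, with blocks of growing length as in \cite{KY1,KY2,MS1}.

\begin{lemma}\label{lem_channel}
Let $C>0$. There are integers $L_n$ with $L_n/n\to C$, a Borel encoding of sequences $b\in\{0,1\}^\N$ into channel inputs without feedback, and maps $\beta_n:(\MC')^n\to\{0,1\}^{L_n}$, such that for every $b$, almost surely,
\begin{equation}\label{eq_decode}
 \beta_n(q'_{[0,n-1]})=(b_1,\ldots,b_{L_n})
\end{equation}
for all large $n$. If $Z>0$, one can instead have $L_n/n\to Z$ and \eqref{eq_decode} for all $n$. Here feedback is used only if $Z$ refers to the setting with feedback.
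\end{lemma}

\begin{IEEEproof}
Apply Theorem \ref{thm_it}(a) with rates increasing slowly to $C$. This gives, for each $j\geq1$, a code of length $j$ that carries $k_j$ bits with maximal error probability at most $j^{-2}$, where $k_j/j\to C$. We use these codes one after another. Put $v_j:=\lfloor\sqrt{k_j}\rfloor$. Block $j$ carries the next $k_j-v_j$ bits of $b$, which we call new, and a copy of the first $v_j$ bits of $b$.

Let $j(n)$ be the number of blocks completed after $n$ channel uses, and put $L_n:=\sum_{j\leq j(n)}(k_j-v_j)$. The unfinished block has length $O(\sqrt n)$, so $L_n/n\to C$. The map $\beta_n$ concatenates the decoded new bits. It then overwrites the first $\min\{v_{j(n)},L_n\}$ of them with the copy decoded from block $j(n)$.

By the Borel-Cantelli lemma, almost surely only finitely many blocks are decoded incorrectly. They affect finitely many new bits. Since $v_j\to\infty$, for large $n$ all these bits are overwritten from a correct block. This proves \eqref{eq_decode}. For the second statement, use zero-error codes with $k_j=\lfloor\log M(j)\rfloor$ and put $v_j=0$.
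\end{IEEEproof}

\begin{corollary}\label{cor_scheme}
Let $C>0$ and $r_t\to0$, and take $\ep_t$ from Proposition \ref{prop_stream}. There is a sequence $R_n\to C$ with the following property. If sets $K_n\subset X$ satisfy $r_{\spn}(n,\rr;K_n)\leq2^{nR_n}$ for all large $n$, then there is a scheme without feedback for which, almost surely,
\begin{equation}\label{eq_impl}
 x_0\in K_n\quad\Longrightarrow\quad e_{n-1}\leq\ep_{n-1}
\end{equation}
for all large $n$. If $Z>0$, the same holds in the setting of $Z$ with $R_n\to Z$, and then \eqref{eq_impl} is valid from a deterministic time on.
\end{corollary}

\begin{IEEEproof}
Put $R_n:=(L_n-\sigma_n)/n$. Choose nonempty finite sets $F_n$ with $K_n\subset\bigcup_{y\in F_n}B_n(y,\rr)$ and with $\log|F_n|+\sigma_n\leq L_n$ for all large $n$. Let $b$ be given by Proposition \ref{prop_stream}. The coder transmits $b(x_0)$ as in Lemma \ref{lem_channel}.

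At time $n-1$, the estimator selects a point $x'\in K_n$ such that $b(x')$ begins with $\beta_n(q'_{[0,n-1]})$, and outputs $f^{n-1}(x')$. If there is no such point, it outputs a fixed element of $X$. Only finitely many selections are needed for each $n$, so the estimator is measurable. If $n$ is large, \eqref{eq_decode} holds and $x_0\in K_n$, then such an $x'$ exists, and Proposition \ref{prop_stream} gives $e_{n-1}\leq\ep_{n-1}$.
\end{IEEEproof}

\section{Eventual almost sure estimation}\label{sec_e1}

The first objective is governed by the zero-error capacity.

\begin{theorem}\label{thm_e1}
If $Z>H_1$, then one scheme meets (E1) for all $\ep>0$. If $Z<H_1$, then (E1) is not achievable.
\end{theorem}

\begin{IEEEproof}
Let $H_1<R<Z$, and take $\rr$ from Lemma \ref{lem_slow}(a). Apply the zero-error part of Corollary \ref{cor_scheme} with $K_n=\supp\pi_0$. From a deterministic time on, $e_t\leq\ep_t$ almost surely, and $\ep_t\to0$.

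Conversely, let a scheme meet (E1) with $\ep$ and $T$. There are countably many finite output words. So there is a set $\tilde X$ of full measure such that
\[
 d(f^t(x),\gamma_t(w))\leq\ep
\]
whenever $x\in\tilde X$, $t\geq T$, and $w\in(\MC')^{t+1}$ has positive probability given $x_0=x$.

For $n>T$, put $d'(x,x'):=\max_{T\leq t<n}d(f^t(x),f^t(x'))$. Each initial state determines an input strategy. If two points of $\tilde X$ can produce the same output word of length $n$, their $d'$-distance is at most $2\ep$. Hence a maximal set $F\subset\tilde X$ with mutual $d'$-distances greater than $2\ep$ has at most $M(n)$ elements. The closed $d'$-balls of radius $2\ep$ around $F$ cover $\tilde X$, and thus also $\supp\pi_0$.

Take a cover of $X$ by $N(4\ep)$ sets of diameter at most $4\ep$. Subdivide each $d'$-ball according to the members of this cover visited at the times $t<T$. This gives
\[
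 r_{\spn}(n,4\ep;\supp\pi_0)\leq N(4\ep)^TM(n).
\]
The exponential growth rate of the right-hand side is $Z$. If such a scheme exists for every $\ep$, then $H_1\leq Z$.
\end{IEEEproof}

\begin{remark}
The scheme works for every point of $\supp\pi_0$, and any nonempty compact set $K\subset X$ is the support of a measure. So $h_{\tp}(f;K)$ is also the threshold for eventual worst-case estimation from $K$, without the forward invariance of $K$ that is assumed in \cite{MP}.
\end{remark}

\section{Asymptotic almost sure estimation}\label{sec_e2}

We prove pointwise statements, in which $C$ is compared with the local entropy at the actual initial state.

\begin{theorem}\label{thm_e2_ub}
Let $C>0$.
\begin{enumerate}
\item[(a)] For each $\rr$ with $r_t\to0$, there are a sequence $\ep_t\to0$ and a scheme without feedback such that, almost surely on the event $\{\hu(x_0,\rr)<C\}$, we have $e_t\leq\ep_t$ for all large $t$. If $X$ is a compact Riemannian manifold and $tr_t\to0$, one can take $\ep_t=8(t+1)r_t$.
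\item[(b)] There is a scheme without feedback such that $e_t\to0$ almost surely on $\{\hu(x_0)<C\}$. If $C>H_2$, this scheme meets (E2) for all $\ep>0$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Apply Corollary \ref{cor_scheme} to the radii $2\rr$. With the resulting sequence $R_n\to C$, put $K_n:=S_n(R_n,\rr)$. The covering hypothesis holds by Lemma \ref{lem_cover}(a). If $\hu(x_0,\rr)<C$, then $x_0\in K_n$ for all large $n$, so \eqref{eq_impl} proves (a). For (b), take $\rr$ from Lemma \ref{lem_slow}(b).
\end{IEEEproof}

The lower bounds for (E2) and (E3) both come from the next lemma. It combines the change of measure used in strong converses for channel coding (see, e.g., \cite{PPV}) with a count of exceptional times in the manner of Katok \cite{Kat}.

\begin{lemma}\label{lem_conv}
Let $R>C$ and $\eta:=(R-C)/2$. There is $c>0$, depending only on $W$ and $R$, with the following property. For any scheme, any $\rr$ and any $n$, put $J_n:=\{t<n:e_t>r_t/2\}$. Then every family $\JC$ of subsets of $\{0,\ldots,n-1\}$ satisfies
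\begin{equation}\label{eq_conv}
 P\bigl(x_0\notin S_n(R,\rr),\ J_n\in\JC\bigr)\leq2^{-cn}+2^{-\eta n}\sum_{J\in\JC}\prod_{t\in J}N(r_t).
\end{equation}
\end{lemma}

\begin{IEEEproof}
\emph{Step 1.} Let $Q$ be the output distribution from Theorem \ref{thm_it}(b), and put $\xi_t:=\log(W(q'_t|q_t)/Q(q'_t))$. Almost surely, $\xi_t$ lies in a finite set of real numbers that depends only on $W$. Since $q_t$ is a function of $x_0$ and $q'_{[0,t-1]}$, we have $E[\xi_t\,|\,x_0,q'_{[0,t-1]}]\leq C$. The Azuma-Hoeffding inequality gives $c>0$ with
\[
 P\Bigl(\sum_{t<n}\xi_t>n(C+\eta)\Bigr)\leq2^{-cn}.
\]
Off this event, the conditional probability of the observed output word $w$ given $x_0$ is at most $2^{n(C+\eta)}\prod_{t<n}Q(w_t)$. Summing over $w$, we find that any Borel sets $A_w\subset X$, $w\in(\MC')^n$, satisfy
\begin{equation}\label{eq_list}
 P\bigl(x_0\in A_{q'_{[0,n-1]}}\bigr)\leq2^{-cn}+2^{n(C+\eta)}\max_w\pi_0(A_w).
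\end{equation}

\emph{Step 2.} Let $A_w$ consist of all $x\notin S_n(R,\rr)$ for which the set
\[
 J=\{t<n:d(f^t(x),\gamma_t(w_{[0,t]}))>r_t/2\}
\]
belongs to $\JC$. The left-hand sides of \eqref{eq_conv} and \eqref{eq_list} then coincide.

For each $t$, fix a cover of $X$ by $N(r_t)$ sets of diameter at most $r_t$. Split $A_w$ according to $J$ and, for each $t\in J$, according to the first member of that cover containing $f^t(x)$. There are at most $\sum_{J\in\JC}\prod_{t\in J}N(r_t)$ pieces.

The orbits of two points of one piece are $r_t$-close at each time $t<n$. For $t\in J$ this holds by construction, and for $t\notin J$ by the triangle inequality. So each nonempty piece lies in a ball $B_n(x,\rr)$ with $x\notin S_n(R,\rr)$, whose measure is less than $2^{-nR}$. Inserting the resulting bound on $\pi_0(A_w)$ into \eqref{eq_list} gives \eqref{eq_conv}.
\end{IEEEproof}

\begin{theorem}\label{thm_e2_lb}
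For every scheme and every $\rr$, almost surely on the event $\{\hu(x_0,\rr)>C\}$, we have $e_t>r_t/2$ for infinitely many $t$. In particular,
\begin{equation}\label{eq_success}
 P\Bigl(\limsup_{t\to\infty}e_t\leq\ep\Bigr)\leq\pi_0(\{x:\hu(x,3\ep)\leq C\}),
\end{equation}
and (E2) is not achievable if $C<H_2$.
\end{theorem}

\begin{IEEEproof}
Fix $T\in\N$ and $R>C$, and let $\JC$ consist of all subsets of $\{0,\ldots,T-1\}$. The sum over $\JC$ in \eqref{eq_conv} does not depend on $n$, so the right-hand side is summable over $n\geq T$. We apply the Borel-Cantelli lemma. Almost surely on the event $\{e_t\leq r_t/2\text{ for all }t\geq T\}$, we have $x_0\in S_n(R,\rr)$ for all large $n$, and hence $\hu(x_0,\rr)\leq R$. Letting $T$ run through $\N$ and $R$ through the rationals above $C$ proves the first claim.

The choice $r_t=3\ep$ gives \eqref{eq_success}. As $\ep\downarrow0$, its right-hand side decreases to $\pi_0(\{\hu\leq C\})$, which is less than $1$ if $C<H_2$.
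\end{IEEEproof}

\begin{corollary}\label{cor_e2}
With the supremum taken over all schemes,
\[
 \pi_0(\{\hu<C\})\leq\sup P(e_t\to0)\leq\pi_0(\{\hu\leq C\}).
\]
Suppose now that $\pi_0$ is ergodic. If $C>h_{\pi_0}(f)$, some scheme has $e_t\to0$ almost surely. If $C<h_{\pi_0}(f)$, there is $\ep>0$ such that every scheme has $\limsup_te_t>\ep$ almost surely.
\end{corollary}

\begin{IEEEproof}
All claims except the last follow from Theorem \ref{thm_e2_ub}(b), \eqref{eq_success} and Lemma \ref{lem_bk}. For the last one, the inclusion $B_{n+1}(x,\ep)\subset f^{-1}B_n(f(x),\ep)$ and invariance give $\hu(f(x),\ep)\leq\hu(x,\ep)$. By ergodicity, $\hu(\cdot,\ep)$ is constant almost everywhere. By Lemma \ref{lem_bk}, this constant tends to $h_{\pi_0}(f)$ as $\ep\downarrow0$. So the right-hand side of \eqref{eq_success} vanishes for small $\ep$.
\end{IEEEproof}

\section{Asymptotic estimation in expectation}\label{sec_e3}

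For the third objective it is enough that $x_0\in K_n$ with high probability, for each large $n$ separately. This is why $H_3$ takes the place of $H_2$.

\begin{theorem}\label{thm_e3_ub}
If $C>H_3$, there is a scheme without feedback such that $E[e_t^p]\to0$ for every $p>0$.
\end{theorem}

\begin{IEEEproof}
Let $H_3<R<C$, and take $\rr$ from Lemma \ref{lem_slow}(c). By Lemma \ref{lem_cover}(a), Corollary \ref{cor_scheme} applies to the radii $2\rr$ and the sets $K_n:=S_n(R,\rr)$. The probability that \eqref{eq_impl} fails at $n$ tends to zero, and $\pi_0(K_n)\to1$. Hence $e_t\to0$ in probability. Since $e_t\leq\diam X$, all its moments tend to zero.
\end{IEEEproof}

The converse holds for all schemes, even if the error is averaged over time.

\begin{theorem}\label{thm_e3_lb}
If $C<H_3$ and $p>0$, there is $\ep>0$ such that every scheme satisfies
\[
 \limsup_{n\to\infty}\frac1n\sum_{t<n}E[e_t^p]>\ep .
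\]
In particular, (E3) is not achievable.
\end{theorem}

\begin{IEEEproof}
Let $C<R<H_3$ and $\eta:=(R-C)/2$. By the definition of $H_3$, there are $\rho,a>0$ such that $\pi_0(X\setminus S_n(R,\rho))\geq a$ for infinitely many $n$. Choose $\theta\in(0,1/2)$ so small that
\[
 \chi:=-\theta\log\theta-(1-\theta)\log(1-\theta)+\theta\log N(\rho)<\eta .
\]
Apply Lemma \ref{lem_conv} with $r_t=\rho$ and with the family of all sets $J$ of size at most $\theta n$. By the entropy bound for binomial sums, the sum in \eqref{eq_conv} is at most $2^{n\chi}$. Thus
\[
 P(|J_n|>\theta n)\geq\pi_0(X\setminus S_n(R,\rho))-2^{-cn}-2^{-n(\eta-\chi)} .
\]
Since $\sum_{t<n}e_t^p\geq|J_n|(\rho/2)^p$, the upper limit in the theorem is at least $a\theta(\rho/2)^p$. This number does not depend on the scheme.
\end{IEEEproof}

For ergodic measures of positive entropy, time sharing also settles the boundary case.

\begin{corollary}\label{cor_e3}
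Let $\pi_0$ be ergodic with $h:=h_{\pi_0}(f)>0$. Then (E3) is achievable if and only if $C\geq h$.
\end{corollary}

\begin{IEEEproof}
By \eqref{eq_inv} and the two theorems, only the case $C=h$ remains. Fix $\rho>0$, an integer $K\geq2$ and a finite Borel partition $\PC$ into sets of diameter at most $\rho$. Choose $R>h$ with $(1-1/K)R<h$. By Theorem \ref{thm_erg}(a), for some $k$ there is a family $\Sigma$ of at most $2^{\lfloor kR\rfloor}$ cells of $\PC^k$ with total measure at least $1-1/K$. An ergodic measure of positive entropy has no atoms. So there is a Borel map $\varphi:X\to\{0,\ldots,K-1\}$ that is uniformly distributed under $\pi_0$.

Form a bit stream that starts with $\varphi(x_0)$. For each $j\geq0$ with $j\not\equiv\varphi(x_0)\pmod K$, in increasing order, append $\lfloor kR\rfloor$ bits. They give the index of $\PC^k(x_{jk})$ in $\Sigma$, or are all zero if this cell is not in $\Sigma$. Transmit the stream by Lemma \ref{lem_channel}. The entries with $jk\leq t$ occupy at most $(1-1/K)Rt+O(1)$ bits, which is less than $L_{t+1}$ for large $t$.

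Let $t$ be large and $j=\lfloor t/k\rfloor$. The estimator can identify $\PC(x_t)$ unless block $j$ was skipped, its cell is not in $\Sigma$, or $\beta_{t+1}$ is wrong. These events have total probability at most $2/K+o(1)$. Therefore $\limsup_tE[e_t^p]\leq\rho^p+2(\diam X)^p/K$, which can be made arbitrarily small.
\end{IEEEproof}

\section{Discussion}\label{sec_disc}

{\bf Comparison of the criteria.} For invariant $\pi_0$, the objectives (E2) and (E3) have the same threshold by \eqref{eq_inv}. Without invariance, all three thresholds can differ (Example \ref{ex_three}). For noiseless channels and finite $H_i$, the least alphabet size that makes (E$i$) achievable is $\lceil2^{H_i}\rceil$, provided that $2^{H_i}$ is not an integer. Otherwise it is $2^{H_i}$ or $2^{H_i}+1$. In the setting of Corollary \ref{cor_e3}, the smaller value always suffices for (E3). For (E2), both values occur among Bernoulli shifts (Example \ref{ex_crit}).

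{\bf The assumptions of Kawan and Y\"uksel.} Corollary \ref{cor_e2} removes the deviation hypothesis from \cite[Thm.~IV.2]{KY1}. Theorem \ref{thm_e3_lb} removes periodicity and finite memory from \cite[Thm.~V.2]{KY1}. None of the lower bounds uses invertibility. Moreover, let $\nu\ll\pi_0$ be invariant. Then Lemma \ref{lem_bk}, \eqref{eq_order} and Theorem \ref{thm_erg}(b) give $H_3\geq h_\nu(f)$, so the bound of \cite[Thm.~IV.5]{KY1} holds for the weaker objective (E3) as well.

Ergodicity, on the other hand, cannot be dropped from the upper bounds in terms of $h_{\pi_0}(f)$. On the full shift with four symbols, give weight $1/4$ to the uniform Bernoulli measure and weight $3/4$ to a fixed point. Then $h_{\pi_0}(f)=1/2$, whereas $H_2=H_3=2$.

{\bf Open questions.} We have no general criterion for achievability exactly at the threshold, and we have not determined the capacity needed for one fixed accuracy. Like the schemes in \cite{KY1}, ours compute future states from an exact measurement. It would be useful to know what remains of the thresholds when the sensor has limited precision.

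\section{Corollaries and examples}\label{sec_ex}

In the two corollaries, $X$ is a closed Riemannian manifold with normalized volume $m$, and $f$ is a $C^2$-diffeomorphism.

For a dissipative system, the natural initial distributions have a density. They are not invariant, and they are singular with respect to the SRB measure of an attractor of zero volume. The threshold is nevertheless the entropy of that measure.

\begin{corollary}\label{cor_srb}
Let $f$ satisfy Axiom A, and let $\Lambda$ be an attracting basic set with SRB measure $\nu$. If $\pi_0\ll m$ is concentrated on the basin of $\Lambda$, then $H_2=H_3=h_\nu(f)$.
\end{corollary}

\begin{IEEEproof}
Put $h:=h_\nu(f)$ and fix a small $\ep>0$. By Theorem \ref{thm_bowen}, $\pi_0$-almost every $x$ is generic for $\nu$ and asymptotic to some $y\in\Lambda$. Then $y$ is generic as well. For some $T$ depending on $x$, and all $n$,
\[
 B_n(f^T(y),\ep/2)\subset B_n(f^T(x),\ep)\subset B_n(f^T(y),2\ep).
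\]
Parts (c) and (d) of that theorem therefore give
\begin{equation}\label{eq_vol}
 \lim_{n\to\infty}-\frac1n\log m(B_{n-T}(f^T(x),\ep))=h .
\end{equation}

Let $h<R<R'$. For fixed $T$, put $K_n:=\{x:m(B_{n-T}(f^T(x),\ep))\geq2^{-nR}\}$. Apply Lemma \ref{lem_cover}(a) to $f^T(K_n)$, and subdivide according to the first $T$ states. This covers $K_n$ by at most $N(4\ep)^T2^{nR}$ sets, each contained in $B_n(x,4\ep)$ for each of its points $x$. Hence
\[
 \pi_0(K_n\setminus S_n(R',4\ep))\leq N(4\ep)^T2^{-n(R'-R)}.
\]
The Borel-Cantelli lemma, used for every $T$, and \eqref{eq_vol} show that $\hu(x,4\ep)\leq R'$ almost everywhere. Thus $H_2\leq h$.

Now let $R<R'<h$. The map $f^T$ sends $B_n(x,\ep)$ into $B_{n-T}(f^T(x),\ep)$ and distorts volume by a bounded factor. By \eqref{eq_vol}, $\pi_0$-almost every $x$ satisfies $m(B_n(x,\ep))\leq2^{-nR'}$ for all large $n$. By Lemma \ref{lem_cover}(a), the points of $S_n(R,\ep/2)$ that satisfy this inequality form a set of volume at most $2^{-n(R'-R)}$. The Borel-Cantelli lemma and $\pi_0\ll m$ give $\hl\geq R$ almost everywhere. By \eqref{eq_order}, $H_3\geq h$.
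\end{IEEEproof}

Capacity above the threshold can be traded for speed of convergence.

\begin{corollary}\label{cor_speed}
Let $\pi_0\ll m$ be ergodic, with Lyapunov exponents $\lambda_1,\ldots,\lambda_{\dim X}$, counted with multiplicity. Put
\[
 \Phi(\alpha):=\sum_i\max\{0,\lambda_i+\alpha\}.
\]
Assume that $C>\Phi(0)$, and let $\alpha^*>0$ be the solution of $\Phi(\alpha^*)=C$.
\begin{enumerate}
\item[(a)] If $0<\alpha<\alpha^*$, there is a scheme without feedback for which, almost surely, $e_t\leq2^{-\alpha t}$ for all large $t$.
\item[(b)] If $\alpha>\alpha^*$, then for every scheme, almost surely, $e_t>2^{-\alpha t}$ for infinitely many $t$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Choose $\alpha'$ strictly between $\alpha$ and $\alpha^*$, and put $r_t:=2^{-\alpha't}$. In case (a), Theorem \ref{thm_thi} gives $\hu(x,\rr)\leq\Phi(\alpha')<C$ almost everywhere. By Theorem \ref{thm_e2_ub}(a), some scheme has $e_t\leq8(t+1)2^{-\alpha't}$ for all large $t$, almost surely.

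In case (b), $\Phi(\alpha')>C$. So for almost every $x$ there is $k\in\N$ with $\hu(x,\rr/k)>C$. Apply Theorem \ref{thm_e2_lb} to each sequence $\rr/k$. Almost surely, there is $k$ such that $e_t>2^{-\alpha't}/(2k)$ infinitely often.
\end{IEEEproof}

\begin{example}
For an ergodic area-preserving surface diffeomorphism with exponents $\pm\lambda$, $\lambda\geq0$, and with $\pi_0=m$, the optimal exponent is $\alpha^*=\min\{C-\lambda,C/2\}$ whenever $C>\lambda$.
\end{example}

In the remaining examples, $f$ is a shift with the metric $d(\omega,\omega')=2^{-\min\{|i|:\omega_i\neq\omega'_i\}}$.

\begin{example}\label{ex_three}
We construct a measure on the one-sided shift over $\{0,1,2\}$ with
\[
 H_3=0,\qquad H_2=1,\qquad H_1=\log3 .
\]
For $k\geq2$, declare the block of positions $[k!,(k+1)!)$ active with probability $1/k$, independently for different $k$. Fill the active blocks with independent fair bits and all other positions with zeros. Let $\mu$ be the law of this sequence. Put $\pi_0:=(\mu+\mu')/2$, where $\mu'$ is a purely atomic probability measure with full support. Then $H_1=\log3$.

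The ball $B_n(\omega,2^{-j})$, $j\geq1$, is the cylinder of length $n+j-1$ around $\omega$. So $H_2$ and $H_3$ can be computed from cylinders. The atoms of $\mu'$ have local entropy zero.

Let $k!<n\leq(k+1)!$. For $\mu$-almost every $\omega$, the cylinder of length $n$ has $\mu$-measure at least $2^{-n}/k!$. This gives $H_2\leq1$. With probability tending to one, blocks $k-1$ and $k$ are both inactive, and then the measure is at least $2^{-(k-1)!}/k!=2^{-o(n)}$. This gives $H_3=0$.

Since $\sum1/k=\infty$, almost surely infinitely many blocks contain a one. For such a block $k$, the cylinder of length $(k+1)!$ has $\mu$-measure at most $2^{-k\cdot k!}$. By Lemma \ref{lem_cover}(b), for large $k$ its $\pi_0$-measure exceeds this bound by a factor of at most $((k+1)!)^2$. Hence $H_2=1$.
\end{example}

\begin{example}\label{ex_crit}
Consider the two-sided shift on five symbols and the noiseless channel with four inputs. The Bernoulli measures with weights $(\frac14,\frac14,\frac14,\frac14,0)$ and $(\frac12,\frac18,\frac18,\frac18,\frac18)$ both have entropy $2=C$. For the first one, sending $\omega_{t+k}$ at time $t$ gives $e_t\leq2^{-k}$ for $t\geq2k$. So (E2) is achievable.

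For the second one, suppose that a scheme meets (E2) with $\ep=1/2$. Then there is $T$ such that, with probability at least $3/4$, the estimate $\hat x_t$ reveals $\omega_t$ for all $t\geq T$. For each $n$, some set of at most $5^T4^n$ words of length $n$ therefore has probability at least $3/4$. In this set, the words of probability less than $2^{-2n-n^{1/4}}$ have total probability at most $5^T2^{-n^{1/4}}$. By the central limit theorem, the total probability of all words of probability at least $2^{-2n-n^{1/4}}$ tends to $1/2$. This is a contradiction for large $n$. Thus entropy alone does not decide (E2) when $C=H_2$.
\end{example}

\section{Appendix}\label{sec_app}

We collect the published results used above. The first is found in \cite[Chs.~4 and 5]{Gal}.

\begin{theorem}\label{thm_it}
Let $W$ be a discrete memoryless channel of capacity $C$.
\begin{enumerate}
\item[(a)] For $0<R<C$ there is $c>0$ such that, for all large $n$, some code of length $n$ carries $\lfloor nR\rfloor$ bits with maximal error probability at most $2^{-cn}$.
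\item[(b)] There is a probability distribution $Q$ on $\MC'$ such that $\sum_yW(y|a)\log(W(y|a)/Q(y))\leq C$ for all $a\in\MC$.
\end{enumerate}
\end{theorem}

Part (a) of the next theorem consists of the Birkhoff and Shannon-McMillan-Breiman theorems for measures that need not be ergodic \cite{Gray}. For (b) and (c), see \cite[Ch.~8]{Wal}.

\begin{theorem}\label{thm_erg}
Let $\nu$ be an invariant Borel probability measure.
\begin{enumerate}
\item[(a)] Let $A$ be a Borel set and $\PC$ a finite Borel partition. For $\nu$-almost every $x$, the orbit of $x$ visits $A$ with frequency $\nu_x(A)$, and $-\frac1n\log\nu(\PC^n(x))\to h_{\nu_x}(f;\PC)$.
\item[(b)] $h_\nu(f)=\int h_{\nu_x}(f)\,\nu(\rmd x)$.
\item[(c)] There are finite Borel partitions $\PC_k$ whose cells have $\nu$-null boundaries and whose diameters tend to zero. For any partitions with diameters tending to zero and any invariant $\mu$, $h_\mu(f;\PC_k)\to h_\mu(f)$.
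\end{enumerate}
\end{theorem}

The following facts about attractors are proved in \cite[Chs.~3 and 4]{Bow}. Here $J^u$ denotes the Jacobian along the unstable bundle.

\begin{theorem}\label{thm_bowen}
Let $f$, $\Lambda$ and $\nu$ be as in Corollary \ref{cor_srb}.
\begin{enumerate}
\item[(a)] For each $x$ in the basin there is $y\in\Lambda$ with $d(f^t(x),f^t(y))\to0$.
\item[(b)] For $m$-almost every $x$ in the basin, $x$ is generic for $\nu$: the orbit averages of all continuous functions converge to their $\nu$-integrals.
\item[(c)] The function $\log J^uf$ is continuous on $\Lambda$, and $h_\nu(f)=\int\log J^uf\,\rmd\nu$.
\item[(d)] For each small $\ep>0$, the product $m(B_n(y,\ep))\,J^uf^n(y)$ lies between two positive constants that do not depend on $y\in\Lambda$ or $n$.
\end{enumerate}
\end{theorem}

The next formula is due to Thieullen \cite[Thm.~I.2.3]{Thi}; see also \cite{Kaw}.

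\begin{theorem}\label{thm_thi}
Let $f$, $\pi_0$ and $\Phi$ be as in Corollary \ref{cor_speed}. Let $\alpha\geq0$ and $r_t=2^{-\alpha t}$. Then $\lim_{\ep\downarrow0}\hu(x,\ep\rr)=\Phi(\alpha)$ for $\pi_0$-almost every $x$.
\end{theorem}

It remains to prove Lemma \ref{lem_bk}. We adapt the argument of \cite{BK}.

\begin{IEEEproof}[Proof of Lemma \ref{lem_bk}]
Let $\PC$ be a finite Borel partition whose cells have $\nu$-null boundaries. Let $\Gamma_\ep$ be the set of points within distance $\ep$ of the closures of two different cells. These sets decrease to a $\nu$-null set as $\ep\downarrow0$. So $\nu_x(\Gamma_\ep)\to0$ for $\nu$-almost every $x$.

Fix rational numbers $R<R'$ and $\ep,\theta>0$ with $\theta\log|\PC|<R'-R$. Let $A_n$ be the set of all $x\in S_n(R,\ep)$ such that
\begin{equation}\label{eq_two}
 \nu(\PC^n(x))\leq2^{-nR'}\qquad\text{and}\qquad|\{t<n:f^t(x)\in\Gamma_{2\ep}\}|\leq\theta n .
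\end{equation}
By Lemma \ref{lem_cover}(a), at most $2^{nR}$ balls $B_n(y,2\ep)$ with $y\in A_n$ cover $A_n$. Each of them meets at most $|\PC|^{\theta n}$ cells of $\PC^n$. Each cell that meets $A_n$ has $\nu$-measure at most $2^{-nR'}$. Thus $\nu(A_n)\leq2^{nR}|\PC|^{\theta n}2^{-nR'}$, which is summable. Consequently, for $\nu$-almost every $x$ and all choices of the parameters, $x$ lies in only finitely many $A_n$.

Given such a typical $x$, take $R<R'<h_{\nu_x}(f;\PC)$, then $\theta$ as above, and then $\ep$ with $\nu_x(\Gamma_{2\ep})<\theta$. By Theorem \ref{thm_erg}(a), \eqref{eq_two} holds for all large $n$. Hence $x\notin S_n(R,\ep)$ for all large $n$, and $\hl(x)\geq R$. This shows that $\hl(x)\geq h_{\nu_x}(f;\PC)$. The first claim now follows from Theorem \ref{thm_erg}(c).

Suppose that $\pi_0\ll\nu$, and let $\PC$ have diameter at most $\ep$. By Lemma \ref{lem_cover}(b), for $\pi_0$-almost every $x$ and all large $n$,
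\[
 \pi_0(B_n(x,\ep))\geq\pi_0(\PC^n(x))\geq n^{-2}\nu(\PC^n(x)).
\]
Both Theorem \ref{thm_erg}(a) and the first claim hold $\pi_0$-almost everywhere. We obtain $\hu(x,\ep)\leq h_{\nu_x}(f)\leq\hl(x)$, and letting $\ep\downarrow0$ gives the second claim.
\end{IEEEproof}

\end{document}
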